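\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\RP}{\mathbf{R}P}
\newcommand{\CPb}{\overline{\CP^2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\wind}{wind}

\title{Infinitely generated homology in every degree for the moduli space of a $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
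For each $k$ there is a simply connected closed $4$-manifold $X$ with $H_k(B\Diff(X);\Z)$ infinitely generated, but the known examples grow with $k$. We show that the single manifold $2\CP^2\#10\CPb$ has this property for all $k\ge1$, with classes that vanish in the topological category. We also show that the mapping class group of $p\CP^2\#q\CPb$ is not finitely presented whenever $p\ge2$ is even and $q>5p$. For $p=2$ the families Seiberg--Witten invariants of these manifolds have no preferred chamber. We replace them by central extensions built from the winding numbers of pairs of $\mathrm{Spin}^c$-structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mapping class group of a simply connected closed manifold of dimension at least $6$ is finitely presented, by Sullivan \cite{Sul}. In even dimensions at least $6$, the homology groups of the moduli space $B\Diff(X)$ of such a manifold are finitely generated as well \cite{BKK}. Both statements fail in dimension four. Baraglia \cite{Bar23} and Konno \cite{Kon23} found infinitely generated mapping class groups, and Baraglia--Tomlin \cite{BT} showed that $2\CP^2\#10\CPb$ is an example. Konno also produced, for each $k$, a manifold with $H_k(B\Diff(X);\Z)$ infinitely generated. It contains $k$ summands $S^2\times S^2$, so it changes with $k$; see the survey \cite{Kon26}. This leaves open whether homological finiteness can fail in all degrees for one manifold. We prove that it can.

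\begin{theorem}\label{thm:main}
Let $X=2\CP^2\#10\CPb$. For every $k\ge1$, the group $H_k(B\Diff(X);\Z)$ has a direct summand $\bigoplus_{\mathbb N}\Z/2$ which maps to zero in $H_k(B\Homeo(X);\Z)$. Its image in $H_k(\pi_0\Diff(X);\Z)$ is again a direct summand $\bigoplus_{\mathbb N}\Z/2$.
\end{theorem}

In the examples of infinitely generated mapping class groups known to us, including the recent ones of \cite{Bar26}, the invariants are indexed by the divisibility of $c_1(\mathfrak s)$. This requires $c_1(\mathfrak s)^2=0$. For the one-parameter Seiberg--Witten invariant it confines the method to the line $b_2^-=5b_2^+$. Our second theorem covers the whole region on one side of that line.

\begin{theorem}\label{thm:fp}
Let $X=p\CP^2\#q\CPb$ with $p\ge2$ even and $q>5p$. Then $\pi_0\Diff(X)$ is not finitely presented. If $q=5p+1$, then $H_2(B\Diff(X);\Z/2)$ is infinite and the conclusions of Theorem \ref{thm:main} hold for all $k\ge3$.
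\end{theorem}

The method starts from Qiu's treatment of manifolds with $b_2^+=2$ \cite{Qiu}. There a circle of parameters lies in a chamber labelled by a winding number. A nonzero class $K$ with $K^2\ge0$ has nonzero self-dual part for every metric, so it cannot wind, and small perturbations give a preferred chamber. Three things stand between this and our theorems:
\begin{enumerate}
\item[\textbullet] A $\mathrm{Spin}^c$-structure of formal dimension $-k$ gives a chamber-independent class of degree $k$ when $b_2^+\ge k+2$. On a fixed manifold this covers finitely many degrees.
\item[\textbullet] When $q>5p$, the classes of formal dimension $-1$ have a fixed negative square. Their divisibility is bounded.
\item[\textbullet] When $p=2$ and $q>10$, these classes do wind. The number of solutions along a path of metrics then depends on the path.
\end{enumerate}

For the first point, we detect classes of degree one or two on smooth involutions. Their products with a topological class are then detected on $\RP^\infty$ in every higher degree. For the second, we use pairs $K,K'$ whose difference has square zero, so that the divisibility of $K-K'$ is unbounded. Such pairs also deal with the third point, because Qiu's observation applies to $K-K'$. The ratio $K^+/(K^+-K'^+)$ is a well-defined complex number, and it equals $0$ and $1$ on the two walls. Counting solutions prescribes the winding numbers mod $2$ of a path in $\C\setminus\{0,1\}$. The ambiguity in lifting them to a dihedral quotient of the fundamental group gives a central extension of the mapping class group.

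We remark that the degree one classes used for Theorem \ref{thm:main} are those of \cite{Bar23,Kon23,BT}, and the idea of summing over $\mathrm{Spin}^c$-structures is Ruberman's \cite{Rub}. The degree two classes are modelled on the central extensions of permutational wreath products. An involution is also the source of the exotic diffeomorphism of $S^4$ in \cite{KPT}. We make no claim about rational homology, and we do not decide whether the groups in Theorem \ref{thm:fp} are finitely generated.

\subsection{Prerequisites}

Solutions are always counted mod $2$. Until Section \ref{sec:large}, $X$ is a simply connected closed non-spin $4$-manifold with $b_2^+=2$ and $b_2^-=n\ge10$. Its diffeomorphisms preserve orientation. The $\mathrm{Spin}^c$-structures of formal dimension $-1$ correspond to
\[
\cS=\{K\in H^2(X;\Z)\text{ characteristic}: K^2=10-n\},
\]
and their Dirac operators have complex index one.

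For a metric $g$, let $H^+_g\subset H^2(X;\R)$ be the plane of self-dual harmonic forms. Write $w^+$ for the projection of a class $w$ to it, and $\cH$ for the harmonic projection of forms. We orient all positive planes continuously, so that $H^+_g$ is a complex line. Let $s\colon\pi_0\Diff(X)\to\Z/2$ record whether this orientation is reversed. Put
\[
\lambda(g)=\min\{|w^+|: 0\ne w\in H^2(X;\Z),\ w^2=0\}.
\]
This is positive, since $|w|^2=2|w^+|^2$ when $w^2=0$.

A \emph{parameter} $h=(g,(\mu_K)_{K\in\cS})$ consists of a metric and self-dual perturbations $\mu_K$. We require that all but finitely many $\mu_K$ are zero, that $\mu_{-K}=-\mu_K$, and that $|\cH\mu_K|<\lambda(g)$. In a family of parameters, all but finitely many $\mu_K$ must vanish identically. Every loop of parameters bounds a disc: scale the perturbations to zero and contract the metrics. Diffeomorphisms act on parameters by pushforward.

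The equations for $K$ have a reducible solution exactly when
\[
v_K(h)=2\pi K^++\cH\mu_K\in H^+_g
\]
vanishes. On a loop where $v_K\ne0$, let $\wind(v_K)$ be its winding number after projection to a fixed positive plane \cite[\S2]{Qiu}.

Call $h$ \emph{regular} if there is no solution for any $K\in\cS$. Call a path $\gamma$ between regular parameters \emph{generic} if it has no reducibles and its parameterized moduli spaces are cut out transversally. These moduli spaces are then finite sets, and $N_K(\gamma)\in\Z/2$ denotes the number of solutions for $K$. This number is additive under concatenation, and $N_{-K}(\gamma)=N_K(\gamma)=N_{fK}(f\gamma)$. By the usual transversality argument, regularity and genericity can be achieved by small changes of the perturbations. Only finitely many $K$ are involved, by part (1) below.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item For a compact family $Q$ of parameters, the set $\Sigma(Q)$ of $K\in\cS$ having a solution, reducible or not, somewhere in $Q$ is finite.
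\item For a generic loop $\gamma$ we have $N_K(\gamma)\equiv\wind(v_K)\pmod 2$.
\end{enumerate}
\end{prop}

\begin{proof}
The Weitzenb\"ock estimate bounds $|K^+|$ uniformly on $\Sigma(Q)$. Since $K^2$ is fixed, it bounds $|K|$, which gives (1). Part (2) is the wall-crossing formula of \cite{LL01} for Dirac index one. Over a generic disc bounded by $\gamma$ the moduli space is a $1$-manifold, with one end for each solution over $\gamma$ and one for each zero of $v_K$.
\end{proof}

Let $M$ be a simply connected closed $4$-manifold with $b_2^+=1$. Choose a component of its positive cone. We call the nonzero classes in its closure \emph{forward}, and their negatives \emph{backward}. For $K$ of nonnegative formal dimension, let $SW^+(M,K)$ and $SW^-(M,K)$ be the invariants in the chambers where $v_K$ is forward and backward. Wall crossing and charge conjugation give
\begin{equation}\label{eq:pm}
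SW^+(M,K)+SW^-(M,K)=1,\qquad SW^-(M,K)=SW^+(M,-K).
\end{equation}

Let $\rho$ be a reflection of $S^2$. The involution $r=\rho\times\rho$ acts by $-1$ on $H^2(S^2\times S^2)$. Let $\iota_M$ be an orientation-preserving involution of $M$ which preserves the forward cone and fixes a surface pointwise. Form the equivariant sum $\iota=\iota_M\#r$ on $X=M\#(S^2\times S^2)$. For an invariant metric $g$, the map $\iota$ acts on $H^+_g$ as a reflection which fixes a forward class $\omega\in H^2(M;\R)$. Every invariant $K\in\cS$ lies in $H^2(M)$ and has formal dimension $0$ on $M$. We use the Baraglia--Konno gluing formula in the following form.

\begin{prop}[\cite{BK}; see also {\cite[\S3]{Qiu}} and \cite{BT}]\label{prop:glue}
Let $g$ and $K\in\cS$ be $\iota$-invariant. Let $\gamma$ be a generic path from $h$ to $\iota h$ with constant metric $g$, along which $v_K\cdot\omega$ has constant sign $\epsilon$. Then $N_K(\gamma)=SW^\epsilon(M,K)$.
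\end{prop}

\begin{proof}
The number $N_K(\gamma)$ is the families invariant of the mapping torus of $\iota$. It depends only on the homotopy class of $v_K$ as a nowhere zero section of $H^+$ \cite{LL01}. The unit circle bundle of $H^+$ is a Klein bottle, and its two classes of sections are represented by $\pm\omega$. Ours is $\epsilon\omega$.

We compute this invariant using a long neck and positive scalar curvature on $S^2\times S^2$. On $M$, take a path of perturbations in the chamber $\epsilon$ which is constant and regular near the midpoint. On $S^2\times S^2$, take a small path from $\mu$ to $r_*\mu=-\mu$ whose harmonic part crosses zero once, at the midpoint. This family represents the section $\epsilon\omega$. No reducible occurs on $M$, which is what the gluing argument of \cite{BK} requires of $M$. That argument matches the solutions of the family with the solutions on $M$ at the midpoint.
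\end{proof}

\section{Winding numbers of pairs of $\mathrm{Spin}^c$-structures}\label{sec:pairs}

Assume $n\ge11$ in this section, except in Lemma \ref{lem:ten}.

\begin{definition}
An \emph{edge} is a pair $(K,K')$ of distinct elements of $\cS$ with $(K-K')^2=0$, taken up to exchanging the two ends and up to negating both. Its \emph{type} is the integer $m\ge1$ such that $K-K'=2mw$ with $w$ primitive. For an edge $e=(K,K')$ and a parameter $h$, put
\[
z_e(h)=\frac{v_K(h)}{v_K(h)-v_{K'}(h)}\in\C .
\]
\end{definition}

The denominator never vanishes, since its norm is at least $4\pi\lambda(g)-2\lambda(g)$. We have $K'\ne-K$ because $K^2\neq0$, so every edge has four distinct representatives. Exchanging the ends replaces $z_e$ by $1-z_e$, and negating both leaves it unchanged. For a diffeomorphism $f$, the number $z_{fe}(fh)$ equals $z_e(h)$ if $s(f)=0$, and its complex conjugate if $s(f)=1$.

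\begin{lemma}\label{lem:wind}
If $\gamma$ is a generic path, then $z_e\circ\gamma$ lies in $U=\C\setminus\{0,1\}$. If $\gamma$ is a generic loop, the winding numbers of $z_e\circ\gamma$ about $0$ and $1$ are $N_K(\gamma)$ and $N_{K'}(\gamma)$ mod $2$.
\end{lemma}

\begin{proof}
We have $z_e-1=v_{K'}/(v_K-v_{K'})$, which gives the first claim. The denominator is nonzero on a disc bounded by $\gamma$, so it has winding number zero. Now apply Proposition \ref{prop:basic}(2).
\end{proof}

Divide $\pi_1(U)$ by the squares of small loops about $0$ and $1$, and by the fourth power of a loop about $\infty$. The quotient is the dihedral group
\[
\mathsf D=\langle x,x'\mid x^2,\ x'^2,\ (xx')^4\rangle
\]
of order $8$, where $x$ and $x'$ go around $0$ and $1$. Its centre $\{1,\kappa\}$, with $\kappa=(xx')^2$, consists of the loops whose two winding numbers are even. Call two paths in $U$ with the same endpoints \emph{equivalent} if the loop they form is trivial in $\mathsf D$. The maps $z\mapsto1-z$ and $z\mapsto\bar z$ preserve this relation.

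\begin{definition}\label{def:L}
Let $h,h'$ be regular parameters joined by a generic path $\gamma$. Let $L_e(h,h')$ be the set of equivalence classes of paths $\alpha$ in $U$ from $z_e(h)$ to $z_e(h')$ such that the loop $\alpha\cdot(z_e\circ\gamma)^{-1}$ has winding numbers $N_K(\gamma)$ about $0$ and $N_{K'}(\gamma)$ about $1$, mod $2$.
\end{definition}

By Lemma \ref{lem:wind}, this set does not depend on $\gamma$. It has two elements, which differ by $\kappa$. We identify the sets belonging to the four representatives of $e$ using the identity and $z\mapsto 1-z$. Concatenation gives an associative product $L_e(h,h')\times L_e(h',h'')\to L_e(h,h'')$, and $L_e(h,h)=\{1,\kappa\}\cong\Z/2$. A diffeomorphism $f$ maps $L_e(h,h')$ to $L_{fe}(fh,fh')$, by $\alpha\mapsto\alpha$ if $s(f)=0$ and by $\alpha\mapsto\bar\alpha$ if $s(f)=1$.

\begin{example}\label{ex:conj}
Take a real base point $z_0$, and let $\ell\in\mathsf D$ have winding numbers $(N,N')$ mod $2$. Then $\ell^2=\kappa^{NN'}$.

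If $0<z_0<1$, conjugation inverts $x$ and $x'$, so it acts trivially on $\mathsf D$. If $z_0>1$, conjugation inverts $x'$. It also changes a path to $0$ passing above $1$ into one passing below, so it sends $x$ to $x'xx'=\kappa x$. Therefore
\[
\ell\bar\ell=\kappa^{NN'}\ \text{ if }0<z_0<1,\qquad\quad \ell\bar\ell=\kappa^{N(1+N')}\ \text{ if }z_0>1 .
\]
\end{example}

\subsection{Central extensions of the mapping class group}

We want to add up the groups $L_e(h,h)$ over infinitely many edges. For this we need a preferred element of $L_e(h,h')$ for all but finitely many $e$.

Let $Q$ be a compact family of parameters. Call an edge \emph{tame over $Q$} if it has a representative $(K,K')$ with $K'\notin\Sigma(Q)$ and
\[
\text{(a)}\ \ K\notin\Sigma(Q),\qquad\text{or}\qquad\text{(b)}\ \ |z_e|<1/2\text{ throughout }Q.
\]
Suppose that $e$ is tame over a generic path $\gamma$ from $h$ to $h'$. In case (a) we prefer the class of $z_e\circ\gamma$. In case (b) we prefer the element of $L_e(h,h')$ represented by a path in $\{0<|z|<1/2\}$. It exists because $N_{K'}(\gamma)=0$, and it is unique because $x^2=1$. The two rules agree when both apply.

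\begin{lemma}\label{lem:tame}
All but finitely many edges are tame over $Q$. Two generic paths from $h$ to $h'$ give the same preferred element for all but finitely many edges.
\end{lemma}

\begin{proof}
It is enough to consider the edges with a given end $K$ in the finite set $\Sigma(Q)$. Only finitely many of them have $K'\in\Sigma(Q)$. If $|z_e|\ge1/2$ somewhere on $Q$, then $|(K-K')^+|$ is bounded at that point by a constant depending only on $K$ and $Q$. As $K-K'$ has square zero, this leaves finitely many $K'$.

For the second claim, let $Q$ be a disc bounded by the two paths, and let $e$ be tame over $Q$. In case (a), $z_e$ maps the disc into $U$, so the two paths are homotopic in $U$. In case (b), the preferred element does not refer to the path.
\end{proof}

Call a family $\ell=(\ell_e)$, with $\ell_e\in L_e(h,h')$, \emph{admissible} if $\ell_e$ is preferred for all but finitely many $e$. By Lemma \ref{lem:tame} this does not depend on the path. Admissibility is preserved by concatenation, inversion and diffeomorphisms.

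Fix a subset $T=-T$ of $H^2(X;\Z/4)$. Let $G_T\subset\pi_0\Diff(X)$ be its stabilizer, a subgroup of finite index. From now on we keep only the edges whose two ends reduce to elements of $T$.

Choose a regular parameter $h$. Let $\mathcal G$ be the group of pairs $(f,\ell)$, where $f$ is a diffeomorphism preserving $T$ and $\ell$ is an admissible family in the sets $L_e(h,fh)$. The product is
\[
(f,\ell)(f',\ell')=(ff',\ \ell\cdot f\ell').
\]
The kernel of $(f,\ell)\mapsto f$ is the permutation module $\bigoplus_e\Z/2$. Adding the entries of each type gives an invariant homomorphism $\bigoplus_e\Z/2\to\bigoplus_{m\ge1}\Z/2$.

\begin{prop}\label{prop:c}
The pushout of $\mathcal G$ along this homomorphism descends to a central extension of $G_T$. Its class
\[
(c_m)_{m\ge1}\in H^2\Big(G_T;\bigoplus_{m\ge1}\Z/2\Big)
\]
does not depend on $h$.
\end{prop}

\begin{proof}
Let $f_t$ be an isotopy from the identity to $f$. The path $f_th$ carries no solutions. Each $f_t$ acts trivially on cohomology, so every $z_e$ is constant along this path. Hence the constant paths form an admissible family $\mathbf 1$ in the sets $L_e(h,fh)$. This family does not depend on the isotopy.

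The pairs $(f,\mathbf 1)$ form a subgroup of $\mathcal G$ which maps isomorphically to the identity component of $\Diff(X)$. This subgroup is normal, because
\[
(f',\ell)(f,\mathbf 1)=(f'f,\ell)=(f'ff'^{-1},\mathbf 1)(f',\ell).
\]
The quotient is an extension of $G_T$ by $\bigoplus_e\Z/2$, and its pushout is central. An admissible family from $h$ to another regular parameter $h'$ conjugates the construction for $h$ to the one for $h'$.
\end{proof}

For $n=10$ no pairs are needed. We recall the construction of \cite{Bar23,Kon23,BT} in our notation.

\begin{lemma}\label{lem:ten}
Let $n=10$. For a generic path $\gamma$ from $h$ to $fh$, let $\varphi_m(f)$ be the sum of $N_K(\gamma)$ over the pairs $\pm K\in\cS$ of divisibility $m$. Then $(\varphi_m)\colon\pi_0\Diff(X)\to\bigoplus_{m\ge1}\Z/2$ is a homomorphism, independent of $h$ and $\gamma$.
\end{lemma}

\begin{proof}
Here $K\ne0$ and $K^2=0$, so $v_K$ vanishes for no parameter. By Proposition \ref{prop:basic}, $N_K(\gamma)$ depends only on the endpoints of $\gamma$ and is zero for all but finitely many $K$. Additivity and naturality of $N_K$ give the homomorphism property and the independence of $h$. An isotopy gives a path without solutions.
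\end{proof}

\section{Proof of the main theorem}

We construct the involutions in a generality that also serves Section \ref{sec:large}. Fix integers $a\ge1$ and $b\ge0$, with $b\geq1$ if $a\ge2$. Realize the elliptic surface $E(a)$ as the relatively minimal model of
\[
y^2=x^3+t^{6a}-1,
\]
with fibre class $F$ and involution $t\mapsto-t$. Over a small disc $\Delta$ about $0$ the surface is $T^2\times\Delta$, and the involution rotates $\Delta$.

Choose $t_0\in\Delta\setminus\{0\}$. Choose a closed disc $D$, disjoint from $-D$, whose interior contains $t_0$ and exactly one root of $t^{6a}=1$ and whose boundary contains no root. The part $C$ of $E(a)$ over $D$ is a cusp neighbourhood.

For $\nu\ge0$, let $J_\nu$ be the $(2,2\nu+1)$ torus knot. Perform knot surgery \cite{FS} with $J_\nu$ on the fibre over $t_0$, and the symmetric surgery over $-t_0$. Call the result $Y_\nu$, so that $Y_0=E(a)$. Blow up $b$ points of the fixed fibre over $0$ to obtain $M_\nu$, with exceptional classes $E_1,\dots,E_b$. Finally, take the equivariant sum with $(S^2\times S^2,r)$, at another point of that fibre and at a fixed point of $r$ on the diagonal. This gives a manifold $X_\nu$ with an involution $\iota_\nu$. It fixes the classes $F$ and $E_i$, and $s(\iota_\nu)=1$.

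The map $r$ belongs to the diagonal action of $O(3)$. The antidiagonal $\{(u,-u)\}$ has an invariant neighbourhood modelled on $TS^2$, and the model Dehn twist of $TS^2$ is $O(3)$-equivariant. So the Dehn twist $\tau$ along this $(-2)$-sphere commutes with $\iota_\nu$. It has $s(\tau)=0$, and its determinant on $H^2$ is $-1$.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item $X_\nu$ is diffeomorphic to $2a\CP^2\#(10a+b)\CPb$.
\item There is a homeomorphism $X_\nu\to X_0$ carrying $(\iota_\nu,\tau)$ to $(\iota_0,\tau)$.
\item No characteristic class $K$ satisfies $\iota_\nu K=-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two surgeries take place on parallel tori, so $Y_\nu$ is the knot surgery of $E(a)$ with $J_\nu\#J_\nu$. Hence $Y_\nu\#\CP^2\#\CPb\cong2a\CP^2\#10a\CPb$ by \cite{Akb,Auc,Bay}. Since $M_\nu$ is not spin, $X_\nu\cong M_\nu\#\CP^2\#\CPb$.

(2) Let $C_\nu$ be the surgered cusp neighbourhood. It is simply connected, because the vanishing cycles kill both the circle factor of $S^1\times(S^3\setminus J_\nu)$ and the meridian of $J_\nu$. The degree one map from the knot exterior to the solid torus gives a homology equivalence $C_\nu\to C$ which is the identity on the boundary. Both intersection forms are the zero form on $\Z$.

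The same spin structures on $T^3$ extend over $T^2\times D^2$ and over $S^1\times(S^3\setminus J_\nu)$. So $C_\nu\cup-C$ is spin. By \cite[Theorem 0.7 and Proposition 0.8]{Boy}, a boundary identification between smooth simply connected even $4$-manifolds extends to a homeomorphism if it is compatible with an isometry of their forms and the union is spin. Use the resulting homeomorphism on $C_\nu$, its symmetric copy on $\iota_\nu C_\nu$, and the identity elsewhere.

(3) There is an invariant class $u$ of odd square. If $b\ge1$, take $E_1$. If $a=1$, take the zero section of $E(1)$ and use (2). An anti-invariant $K$ would have $K\cdot u=0$, whereas $K\cdot u\equiv u^2\pmod2$.
\end{proof}

For the rest of this section $a=1$, so $n=10+b$. Put $m_\nu=4\nu-1$.

Let $K=K_0+\sum k_iE_i$ be characteristic on $M_\nu$, with $K_0\in H^2(Y_\nu)$ and $K^2=10-n$. The $k_i$ are odd, so $K_0^2\ge0$. Also $K_0\ne0$, since $Y_\nu$ is not spin. Thus $K_0$ is forward or backward, where we take $F$ to be forward. The blow-up formula gives $SW^\pm(M_\nu,K)=SW^\pm(Y_\nu,K_0)$.

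\begin{lemma}\label{lem:SW}
If $K_0$ is forward and $SW^+(Y_\nu,K_0)=1$, then $K_0=jF$ with $0<j\le m_\nu$. If $\nu\ge1$, then $SW^+(Y_\nu,m_\nu F)=1$.
\end{lemma}

\begin{proof}
For forward $K_0$, the $+$ chamber contains the zero perturbation for every metric. Stretching around a regular fibre removes all unperturbed solutions unless $K_0\cdot F=0$ \cite{KM}. A class with $K_0^2\ge0$ and $K_0\cdot F=0$ is a multiple of $F$. For these classes, the knot surgery formula for $b_2^+=1$ \cite{FS} reads
\[
\sum_jSW^+(Y_\nu,jF)\,t^j\equiv\Delta_{J_\nu}(t^2)^2\,(t^{-1}+t^{-3}+\cdots)\pmod2 .
\]
The symmetrized Alexander polynomial $\Delta_{J_\nu}$ is monic of degree $\nu$, so the top term is $t^{4\nu-1}$.
\end{proof}

Next we choose parameters adapted to $\iota=\iota_\nu$.

\begin{lemma}\label{lem:path}
There is an invariant metric $g$ with $K^+\neq0$ for all $K\in\cS$. There is an invariant convex set $P$ of parameters with metric $g$, containing $h_0=(g,0)$, on which no $v_K$ vanishes. Moreover $P$ contains a regular parameter $h$ and a generic path $\gamma$ from $h$ to $\iota h$ with
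\[
N_K(\gamma)=\begin{cases}SW^{\operatorname{sign}(K\cdot\omega)}(M_\nu,K)&\text{if }\iota K=K,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Stretch the necks of the $b$ blow-ups invariantly. Then $H^+_g$ converges to a positive plane in $V=H^2(Y_\nu;\R)\oplus H^2(S^2\times S^2;\R)$. The component in $V$ of any $K\in\cS$ is nonzero and has nonnegative square. So $K$ is not orthogonal to the limit plane. Over a compact set of positive planes, only finitely many $K\in\cS$ ever have $|K^+|\le1$. Hence $\min_K|K^+|>0$ for long necks. Let $P$ consist of the parameters with such a metric $g$ and with every $|\cH\mu_K|$ smaller than this minimum.

If $\iota K\ne K$, the four classes $\pm K,\pm\iota K$ are distinct by Lemma \ref{lem:top}(3). So we can choose a regular $h\in P$ with $\mu_{\iota K}=\iota_*\mu_K$ for all such $K$. For these classes $h$ and $\iota h$ have the same perturbation. We keep it constant along $\gamma$, and then $N_K(\gamma)=0$.

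If $\iota K=K$, then $K^+$ is a nonzero multiple of $\omega$. On $P$ the number $v_K\cdot\omega$ has the sign of $K\cdot\omega$, and Proposition \ref{prop:glue} applies.
\end{proof}

For a mod $2$ cohomology class $u$, write $u(\iota)\in\Z/2$ for its restriction to the group $\langle\iota\rangle\cong\Z/2$. When $n=11$ we take $T=H^2(X_\nu;\Z/4)$. When $n\ge12$ we take
\[
T=\{\pm F\pm(E_1+\dots+E_b)\}\bmod 4 .
\]
In both cases $\iota_\nu$ preserves $T$.

\begin{theorem}\label{thm:values}
Let $u_m=\varphi_m$ if $n=10$, and $u_m=c_m$ if $n\ge11$. Then $u_m(\iota_\nu)=0$ for $m>m_\nu$, and $u_{m_\nu}(\iota_\nu)=1$ for $\nu\ge1$.
\end{theorem}

\begin{proof}
For $n=10$, Lemmas \ref{lem:SW} and \ref{lem:path} give $\varphi_m(\iota_\nu)=SW^+(Y_\nu,mF)$ for odd $m$, and zero for even $m$. The claim follows. Now let $n\ge11$.

\emph{Step 1: reduction to edges with invariant ends.} Use the parameter $h$ of Lemma \ref{lem:path}, and lift $\iota$ to $(\iota,\ell)\in\mathcal G$. The square of the lift is an element $(q_e)$ of $\bigoplus_e\Z/2$, and $c_m(\iota)$ is the sum of $q_e$ over the edges of type $m$. The square commutes with the lift, so $q_{\iota e}=q_e$. Thus the edges with $\iota e\ne e$ cancel in pairs.

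Let $\iota e=e$. Close up $\ell_e$ using the images under $z_e$ of the segments in $P$ from $h_0$ to $h$ and to $\iota h$. This gives an element $\ell'\in\mathsf D$, based at $z_0=z_e(h_0)$. Its winding numbers are $(N_K(\gamma),N_{K'}(\gamma))$, and $\kappa^{q_e}=\ell'\cdot\iota\ell'$. If neither end of $e$ is invariant, both winding numbers vanish. Then $\ell'$ is central and $q_e=0$. If one end is invariant then so is the other, since $K'\ne\pm K$.

\emph{Step 2: the contribution of one edge.} Let $K$ and $K'$ be invariant, and write $K^+=\beta\omega$ and $K'^+=\beta'\omega$. Order the ends so that $\beta>\beta'$. Then $K-K'$ is forward and $z_0=\beta/(\beta-\beta')$. The involution acts on $U$ by conjugation. We claim that
\begin{equation}\label{eq:q}
q_e=SW^+(M_\nu,K)\,SW^+(M_\nu,-K').
\end{equation}
If $\beta>0>\beta'$, then $0<z_0<1$, and Example \ref{ex:conj} gives $q_e=SW^+(K)\,SW^-(K')$. If $\beta>\beta'>0$, then $z_0>1$, and it gives $q_e=SW^+(K)\,(1+SW^+(K'))$. By \eqref{eq:pm}, both agree with \eqref{eq:q}. The case $0>\beta>\beta'$ reduces to the second one on replacing $(K,K')$ by $(-K',-K)$, which preserves \eqref{eq:q}.

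\emph{Step 3: the sum.} Suppose that such an edge has type $m\ge m_\nu$ and $q_e=1$. Write $K-K'=2mw$, and let $K_0,K_0',w_0$ be the components in $H^2(Y_\nu)$. The class $w_0$ is forward, so at least one of $K_0$ and $-K_0'$ is forward. By the symmetry of \eqref{eq:q} we may assume that $K_0$ is. Lemma \ref{lem:SW} gives $K_0=jF$ with $0<j\le m_\nu$.

Suppose that $K_0'$ is forward. Then $jF=K_0'+2mw_0$ is a sum of forward classes. Since $F$ is primitive and spans an extremal ray of the forward cone, both $K_0'$ and $w_0$ are positive integer multiples of $F$. This gives $j>2m$, a contradiction.

So $-K_0'$ is forward, and Lemma \ref{lem:SW} gives $-K_0'=j'F$ with $0<j'\le m_\nu$. Now $w_0$ is a multiple of $F$. As $w$ is primitive with $w^2=0$, we get $w=F$. Hence $2m=j+j'$, which forces $m=j=j'=m_\nu$. Therefore
\[
e=(m_\nu F+\varepsilon,\ -m_\nu F+\varepsilon),\qquad\varepsilon=\pm E_1\pm\dots\pm E_b .
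\]
Conversely, for $\nu\geq1$ each such pair makes \eqref{eq:q} equal to $1$. The sign vectors $\varepsilon$ and $-\varepsilon$ give the same edge. Exactly one of these edges has its ends in $T$, namely the one with $\varepsilon=\pm(E_1+\dots+E_b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat $n=10$ and $n=11$ together. Let $d\in\{1,2\}$ be the degree of $u_m$. Choose diffeomorphisms $X_\nu\cong X$, so that each pair $(\iota_\nu,\tau)$ becomes an action of $\Z/2\times\Z$ on $X$. Let $\zeta_\nu\in H_k(B\Diff(X);\Z)$ be the image of $[\RP^k]$ if $k$ is odd, and of $[\RP^{k-1}\times S^1]$ if $k$ is even. Then $2\zeta_\nu=0$.

By Lemma \ref{lem:top}(2), the actions are conjugate in $\Homeo(X)$. Inner automorphisms act trivially on the homology of a classifying space. So $\zeta_\nu-\zeta_0$ maps to zero in $H_k(B\Homeo(X);\Z)$.

Let $\delta\colon\pi_0\Diff(X)\to\Z/2$ be the determinant on $H^2$, and put $y=\delta+\delta(\iota_0)s$. Then
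\[
s(\iota_\nu)=y(\tau)=1,\qquad s(\tau)=y(\iota_\nu)=0.
\]
So $s$ and $y$ restrict to the standard generators of $H^*(\Z/2\times\Z;\Z/2)=(\Z/2)[s,y]/(y^2)$. Consider the classes
\[
u_m\,s^{k-d}\quad(k\ge d\text{ odd}),\qquad\qquad u_m\,s^{k-d-1}y\quad(k>d\text{ even}).
\]
Their value on $\zeta_\nu$ is $u_m(\iota_\nu)$. Letting $m$ run over $m_1,m_2,\dots$, we obtain a homomorphism
\[
H_k(B\Diff(X);\Z)\longrightarrow H_k(\pi_0\Diff(X);\Z)\longrightarrow\bigoplus_{\nu\ge1}\Z/2 .
\]
By Theorem \ref{thm:values}, its matrix on the classes $\zeta_\nu-\zeta_0$, $\nu\ge1$, is triangular with ones on the diagonal. It therefore maps their span isomorphically onto $\bigoplus_{\nu\ge1}\Z/2$. Hence this span and its image in $H_k(\pi_0\Diff(X);\Z)$ are direct summands. This covers all $k\ge1$ when $n=10$, and all $k\ge3$ when $n=11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp} for $p=2$]
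Choose diffeomorphisms $X_\nu\cong X$. The group $H^2(X;\Z/4)$ is finite, so infinitely many $\nu$ give the same subset $T$ of it. By Theorem \ref{thm:values}, the corresponding classes $c_{m_\nu}\in H^2(G_T;\Z/2)$ are linearly independent. A finitely presented group has finite $H^2$ with coefficients in $\Z/2$, so $G_T$ is not finitely presented. Since it has finite index, neither is $\pi_0\Diff(X)$.

For $q=11$ we have $G_T=\pi_0\Diff(X)$. The classes $c_{m_\nu}$ remain independent on $B\Diff(X)$, because they are detected by actual involutions. The degrees $k\ge3$ were treated above.
\end{proof}

\section{Manifolds with $b_2^+>2$}\label{sec:large}

For larger $b_2^+$ there is no winding, and the argument becomes shorter.

\begin{proof}[Proof of Theorem \ref{thm:fp} for $p\ge4$]
Write $p=2a$ and $q=10a+b$, with $b\ge1$. Let $\cS$ be the set of characteristic classes with $K^2=5p-q$, which again have formal dimension $-1$. Define parameters and edges as before, and let $s$ be the orientation character of maximal positive subspaces. The walls have codimension at least $4$, so $N_K(\gamma)$ depends only on the endpoints of $\gamma$.

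Repeat Section \ref{sec:pairs} with $z_e$ replaced by the constant $1/2$. Thus $L_e(h,h')$ consists of the two elements of $\mathsf D$ with winding numbers $(N_K,N_{K'})$. If $N_{K'}=0$ we prefer $x^{N_K}$, and symmetrically if $N_K=0$. This leaves out only the finitely many edges with $N_K=N_{K'}=1$. The proof of Proposition \ref{prop:c} is unchanged, and it gives classes $c_m\in H^2(G_T;\Z/2)$.

Take the involutions $\iota_\nu$ of Lemma \ref{lem:top}, with any invariant metric. Choose the perturbations as in Lemma \ref{lem:path}, so that $N_K=0$ unless $K$ is invariant. For invariant $K$, the gluing formula of \cite{BK} gives $N_K=SW(M_\nu,K)$. As in Step 1 of Theorem \ref{thm:values}, only edges with invariant ends contribute. By the first case of Example \ref{ex:conj}, such an edge contributes $SW(M_\nu,K)\,SW(M_\nu,K')$.

By \cite{FS}, the Seiberg--Witten invariant of $Y_\nu$ is $(t-t^{-1})^{a-2}\Delta_{J_\nu}(t^2)^2$, where $t^j$ stands for $jF$. Put $m_\nu=a-2+4\nu$. The basic classes of $M_\nu$ have the form $jF\pm E_1\pm\dots\pm E_b$ with $|j|\le m_\nu$, and those with $|j|=m_\nu$ have odd invariant. Let $T$ be all of $H^2(X_\nu;\Z/4)$ if $b=1$, and
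\[
T=\{\pm(a-2)F\pm(E_1+\dots+E_b)\}\bmod4
\]
otherwise. Two basic classes span an edge only if their exceptional parts agree. So no edge of type $m>m_\nu$ contributes, and for $\nu\ge1$ exactly one edge of type $m_\nu$ does. This is the conclusion of Theorem \ref{thm:values}. The two proofs at the end of the previous section use only that conclusion and Lemma \ref{lem:top}, so they apply here.
\end{proof}

\begin{thebibliography}{Kon26}

\bibitem[Akb]{Akb} S. Akbulut, \emph{Variations on Fintushel--Stern knot surgery on $4$-manifolds}, Turkish J. Math. 26 (2002).

\bibitem[Auc]{Auc} D. Auckly, \emph{Families of four-dimensional manifolds that become mutually diffeomorphic after one stabilization}, Topology Appl. 127 (2003).

\bibitem[Bar23]{Bar23} D. Baraglia, \emph{On the mapping class groups of simply-connected smooth $4$-manifolds}, arXiv:2310.18819.

\bibitem[Bar26]{Bar26} D. Baraglia, \emph{Exotic diffeomorphisms of reducible $4$-manifolds with odd $b_+$}, arXiv:2606.31295.

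\bibitem[BK]{BK} D. Baraglia and H. Konno, \emph{A gluing formula for families Seiberg--Witten invariants}, Geom. Topol. 24 (2020).

\bibitem[BT]{BT} D. Baraglia and J. Tomlin, \emph{Exotic diffeomorphisms of $4$-manifolds with $b_+=2$}, preprint (2025).

\bibitem[Bay]{Bay} R. \.{I}. Baykur, \emph{Dissolving knot surgered $4$-manifolds by classical cobordism arguments}, J. Knot Theory Ramifications 27 (2018).

\bibitem[Boy]{Boy} S. Boyer, \emph{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986).

\bibitem[BKK]{BKK} M. Bustamante, M. Krannich and A. Kupers, \emph{Finiteness properties of automorphism spaces of manifolds with finite fundamental group}, Math. Ann. 388 (2024).

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. 134 (1998).

\bibitem[KPT]{KPT} S. Kang, J. Park and M. Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the $4$-sphere}, arXiv:2611.37808.

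\bibitem[Kon23]{Kon23} H. Konno, \emph{The homology of moduli spaces of $4$-manifolds may be infinitely generated}, arXiv:2310.18695.

\bibitem[Kon26]{Kon26} H. Konno, \emph{Diffeomorphism groups and gauge theory for families}, arXiv:2604.15087.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994).

\bibitem[LL]{LL01} T.-J. Li and A.-K. Liu, \emph{Family Seiberg--Witten invariants and wall crossing formulas}, Comm. Anal. Geom. 9 (2001).

\bibitem[Qiu]{Qiu} H. Qiu, \emph{Exotic diffeomorphisms on $4$-manifolds with $b_2^+=2$}, arXiv:2409.07009.

\bibitem[Rub]{Rub} D. Ruberman, \emph{Positive scalar curvature, diffeomorphisms and the Seiberg--Witten invariants}, Geom. Topol. 5 (2001).

\bibitem[Sul]{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\end{thebibliography}
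\end{document}
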